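\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Potentials with constant gradient length]{On K\"ahler potentials with constant gradient length and a characterization of bounded symmetric domains}
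\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simply connected complete K\"ahler manifold with a quotient of finite volume has a potential with constant gradient length if and only if it is a bounded symmetric domain with an invariant metric. On an arbitrary K\"ahler manifold, two such potentials defined near the same point have the same gradient length. For an Einstein metric with Ricci curvature $-1$ in dimension $n$, the square of this length is an integer between $n+1$ and $2n$. We compute it for all Siegel domains, and we classify these potentials on bounded symmetric domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected K\"ahler manifold of complex dimension $n$. A \emph{local potential} of $\omega$ is a smooth real function $\varphi$ on a connected open set with $dd^c\varphi=\im\partial\bar\partial\varphi=\omega$. If $\varphi$ is global and its \emph{gradient length} $\abs{\partial\varphi}_\omega$ is bounded, then $d^c\varphi$ is a bounded primitive of $\omega$. For a complete metric this is K\"ahler hyperbolicity, and it forces the $L^2$ harmonic forms to vanish outside the middle degree (Gromov \cite{Gromov}; see also Donnelly-Fefferman \cite{DF}). This paper concerns the equation
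\begin{equation}\label{eqn:main}
dd^c\varphi=\omega\;,\qquad \abs{\partial\varphi}_\omega^2\equiv\cC\quad\text{for a constant $\cC$.}
\end{equation}

Kai-Ohsawa \cite{KO} solved \eqref{eqn:main} for the Bergman metric of every bounded homogeneous domain. They proved that all global solutions share the same $\cC$, and asked how $\cC$ depends on the domain. After the work of Lee-Seo \cite{LS} on the ball, Choi-Lee-Seo \cite{CLS25} answered this for bounded symmetric domains. By their main theorem, every local solution has $\cC=\sum r_jc_j$, where $r_j$ and $c_j$ are the ranks and the genera of the irreducible factors. They also bounded $\norm{\eta}_{L^\infty}^2$ from below by $\cC/2$ for $d^c$-closed primitives $\eta$ of $\omega$. Cho-Choi-Lee \cite{CCL} removed the $d^c$-closedness, and Choi-Lee \cite{CL} gave a direct proof; see the survey \cite{CC}. These results on symmetric domains rely on the polydisc theorem.

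In the converse direction, the closest result known to us is \cite[Theorem~1.1]{CLS23}. It says that the universal covering of a compact K\"ahler-Einstein manifold with Ricci curvature $-\cK$ is the ball if it has a global solution with $\cC=(n+1)/\cK$, the least possible value.

We will remove the symmetry assumption from the main theorem of \cite{CLS25}, and prove the converse for every value of $\cC$ and without any curvature assumption.

\subsection{The uniqueness and the value of the constant gradient length}
The first two theorems require neither completeness nor the existence of automorphisms.

\begin{theorem}\label{thm:unique}
Let $(X,\omega)$ be a K\"ahler manifold.
\begin{enumerate}
\item Two local potentials with constant gradient length whose domains intersect have the same gradient length.
\item If $\omega$ is real analytic and $X$ is simply connected, then every local potential with constant gradient length extends to a global one.
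\end{enumerate}
\end{theorem}

Passing to the universal covering, we see that all local solutions of \eqref{eqn:main} on a connected real analytic K\"ahler manifold have the same $\cC$. For Einstein metrics, the inequality $\cK\cC\geq n+1$ was obtained in \cite{CLS23}. We determine all possible values.

\begin{theorem}\label{thm:integer}
Suppose that $\Ric(\omega)=-\cK\omega$ for some $\cK\in\RR$ and that \eqref{eqn:main} has a local solution. Then
\begin{equation*}
\cK\cC\in\{n+1,n+2,\ldots,2n\}\;.
\end{equation*}
\end{theorem}

Let $\mathfrak C\subset\RR^k$ be an open convex cone containing no line, and let $H\colon\CC^{n-k}\times\CC^{n-k}\to\CC^k$ be a hermitian map with $H(w,w)\in\overline{\mathfrak C}\setminus\{0\}$ for $w\neq0$. The associated \emph{Siegel domain} is
\begin{equation}\label{eqn:Siegel}
D=\{(z,w)\in\CC^k\times\CC^{n-k}:\IM z-H(w,w)\in\mathfrak C\}\;.
\end{equation}

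\begin{corollary}\label{cor:Siegel}
Let $\omega$ be the Bergman metric of $D$, or its complete K\"ahler-Einstein metric with Ricci curvature $-1$. Then \eqref{eqn:main} has a global solution, and every local solution has
\begin{equation*}
\cC=n+k\;.
\end{equation*}
Moreover, the minimum of $\norm{\eta}_{L^\infty}^2$ over all real $1$-forms with $d\eta=\omega$ is $(n+k)/2$.
\end{corollary}

Here $D$ need not be homogeneous. Every bounded homogeneous domain is biholomorphic to a Siegel domain \cite{VGP}, so the corollary answers the question of Kai-Ohsawa for all such domains and for local potentials. In the symmetric case $n+k=\sum r_jc_j$. The products $\Delta^{k-1}\times\UB^{n-k+1}$ of discs and a ball, $1\leq k\leq n$, realize every value in Theorem~\ref{thm:integer}.

\subsection{A characterization of bounded symmetric domains}
The following is the main theorem of this paper.

\begin{theorem}\label{thm:main}
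Let $(X,\omega)$ be a simply connected complete K\"ahler manifold. Suppose that $\Gamma\backslash X$ has finite volume for some discrete group $\Gamma$ of holomorphic isometries. Then the following are equivalent.
\begin{enumerate}
\item $\omega$ has a global potential with constant gradient length.
\item $(X,\omega)$ is a hermitian symmetric space of noncompact type.
\end{enumerate}
If $\omega$ is real analytic, for instance K\"ahler-Einstein, they are also equivalent to
\begin{enumerate}
\item[(3)] $\omega$ has a local potential with constant gradient length on some nonempty open set.
\end{enumerate}
\end{theorem}

The potential is not assumed to have any invariance under $\Gamma$. The nonsymmetric homogeneous domains show that $\Gamma$ cannot be replaced by a transitive group. Analyticity cannot be dropped for (3), since a compact locally symmetric metric can be perturbed inside a small ball. Theorem~\ref{thm:main} and Corollary~\ref{cor:Siegel} together contain \cite[Theorem~1.1]{CLS23}, because a Siegel domain with $k=1$ is the ball.

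On symmetric domains we can find the solutions themselves. For the disc and the ball, their uniqueness up to automorphisms is due to Choi-Lee-Yoo \cite{CLY} and Lee-Seo \cite{LS}.

\begin{theorem}\label{thm:classification}
Let $\Omega$ be a bounded symmetric domain in its Harish-Chandra realization, with Bergman kernel $K_\Omega$ and Bergman metric $\omega$. Up to additive constants, the local potentials of $\omega$ with constant gradient length are exactly the restrictions of
\begin{equation*}
\varphi_\xi(z)=\log\frac{K_\Omega(z,z)}{\abs{K_\Omega(z,\xi)}^2}\;,
\end{equation*}
where $\xi$ ranges over the Shilov boundary of $\Omega$.
\end{theorem}

\subsection{Organization of proofs}
The starting point is the observation of \cite{CLS25} that the gradient of a solution is tangent to a foliation by totally geodesic hyperbolic curves. In \S\ref{sec:gradient} we differentiate \eqref{eqn:main} and show that $\omega$ is locally symmetric if the set of gradients of solutions is invariant under the circle action. In \S\ref{sec:leaf} we describe the normal bundle of a leaf by a matrix of harmonic functions, and deduce that global solutions on a complete manifold are convex. Theorems~\ref{thm:unique} and~\ref{thm:integer} and Corollary~\ref{cor:Siegel} are proved in \S\ref{sec:constant}. In \S\ref{sec:proof} we obtain the circle invariance from convexity and Poincar\'e recurrence, and prove Theorems~\ref{thm:main} and~\ref{thm:classification}.

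\section{The gradient vector field and the curvature tensor}\label{sec:gradient}

The goal of this section is the following criterion for local symmetry.

\begin{theorem}\label{thm:circle}
Let $\cP$ be a nonempty family of global potentials of $(X,\omega)$ with constant gradient length, and let
\begin{equation*}
Z=\{\grad\varphi(p):\varphi\in\cP,\ p\in X\}\subset T^{1,0}X\;.
\end{equation*}
If $e^{\im\theta}Z=Z$ for all $\theta\in\RR$, then $\nabla R=0$.
\end{theorem}

\subsection{Notation}
Write $\omega=\im g_{\alpha\bar\beta}dz^\alpha\wedge dz^{\bar\beta}$. Let $\ip{\cdot,\cdot}$ be the complex bilinear extension of the Riemannian metric, normalized by $\langle\partial_\alpha,\partial_{\bar\beta}\rangle=g_{\alpha\bar\beta}$. The letters $v,w$ denote $(1,0)$-vectors, and $\abs v^2=\ip{v,\bar v}$. The curvature of the K\"ahler connection is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. We regard $R(v,\bar w)$ as an endomorphism of $T^{1,0}X$, whose trace is $\Ric(v,\bar w)$.

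The gradient $V=\grad\varphi=g^{\alpha\bar\beta}\varphi_{\bar\beta}\partial_\alpha$ of a potential satisfies $\partial\varphi(v)=\ip{v,\bar V}$ and $\abs V=\abs{\partial\varphi}_\omega$. Since $\varphi_{\alpha\bar\beta}=g_{\alpha\bar\beta}$, we have
\begin{equation}\label{eqn:A}
\nabla_vV=v\;,\qquad \nabla_{\bar v}V=A\bar v\;,
\end{equation}
where the second equation defines $A\colon T^{0,1}X\to T^{1,0}X$. The form $\ip{A\bar v,\bar w}$ is part of the Hessian of $\varphi$, so it is symmetric. Thus $A$ is a symmetric matrix in a unitary frame, and its conjugate $\bar A$ is its adjoint. We put
\begin{equation*}
Q\bar w=R(V,\bar w)V\;,\qquad B=Q-2A\;,\qquad\Lambda=A\bar A\;,\qquad W=B\bar A\;.
\end{equation*}
Then $Q$ and $B$ are symmetric as well, and $\Lambda$ is a nonnegative hermitian endomorphism.

In \eqref{eqn:main} we have $\cC>0$, because a potential is not constant. Replacing $(\omega,\varphi)$ by $(\omega/\cC,\varphi/\cC)$ reduces $\cC$ to $1$ and leaves $\nabla$, $R$ and $V$ unchanged.

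\subsection{Derivatives of the equation}
The identities \eqref{eqn:first} below are from \cite[\S2]{CLS25}.

\begin{proposition}\label{prop:identities}
If $\varphi$ has constant gradient length, then
\begin{gather}
A\bar V=\nabla_{\bar V}V=-V\;,\qquad [V,\bar V]=V-\bar V\;,\label{eqn:first}\\
R(V,\bar V)=-I-\Lambda\;,\qquad\nabla_VA=Q\;,\qquad\nabla_{\bar V}A=-2A\;,\label{eqn:second}\\
W=\nabla_V\Lambda=-(\nabla_VR)(V,\bar V)\;,\label{eqn:third}\\
B\bar B=\nabla_{\bar V}W+W+2(\Lambda-\Lambda^2)\;.\label{eqn:fourth}
\end{gather}
\end{proposition}

\begin{proof}
Differentiating $\ip{V,\bar V}$ along $\bar w$ gives $\ip{A\bar w,\bar V}+\ip{V,\bar w}=0$. By the symmetry of $A$, this yields \eqref{eqn:first}.

The Ricci identities for $V$ and \eqref{eqn:A} give
\begin{equation*}
(\nabla_vA)\bar w=R(v,\bar w)V\;,\qquad(\nabla_{\bar v}A)\bar w=(\nabla_{\bar w}A)\bar v\;.
\end{equation*}
In particular $\nabla_VA=Q$. Differentiating $A\bar V=-V$ along $v$ and along $\bar w$, we get
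\begin{equation*}
R(v,\bar V)V+\Lambda v=-v\;,\qquad(\nabla_{\bar V}A)\bar w+A\bar w=-A\bar w\;.
\end{equation*}
Since $R(v,\bar V)V=R(V,\bar V)v$, this proves \eqref{eqn:second}.

Next, $\nabla_V\Lambda=Q\bar A-2A\bar A=W$. Also $\nabla_V(R(V,\bar V))=(\nabla_VR)(V,\bar V)$, because $\nabla_VV=V$ and $\nabla_V\bar V=-\bar V$. This proves \eqref{eqn:third}.

By \eqref{eqn:second}, the curvature $R(V,\bar V)$ acts on the tensor $A$ as
\begin{equation*}
-(I+A\bar A)A-A(I+\bar AA)=-2A-2\Lambda A\;.
\end{equation*}
By definition, the same action equals
\begin{equation*}
\nabla_V\nabla_{\bar V}A-\nabla_{\bar V}\nabla_VA-\nabla_{V-\bar V}A=-3Q-\nabla_{\bar V}Q-2A\;.
\end{equation*}
Hence $\nabla_{\bar V}Q=-3Q+2\Lambda A$, that is, $\nabla_{\bar V}B=-3B-2A+2\Lambda A$. Using $\nabla_{\bar V}\bar A=\bar B+2\bar A$, we obtain
\begin{equation*}
\nabla_{\bar V}W=(-3B-2A+2\Lambda A)\bar A+B(\bar B+2\bar A)=-W-2\Lambda+2\Lambda^2+B\bar B\;,
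\end{equation*}
which is \eqref{eqn:fourth}.
\end{proof}

\begin{lemma}\label{lem:W}
If $\varphi$ has constant gradient length and $W\equiv0$, then
\begin{equation*}
A\bar w=\tfrac12R(V,\bar w)V\quad\text{and}\quad(\nabla_VR)(V,\bar w)V=0\quad\text{for all $w$.}
\end{equation*}
\end{lemma}

\begin{proof}
Transposing $B\bar A=0$ gives $\bar AB=0$, so $\Lambda B=0$. By \eqref{eqn:fourth}, $B\bar B=2(\Lambda-\Lambda^2)$. Multiplying on the left by $\Lambda$, we find $\Lambda^2=\Lambda^3$. As $\Lambda$ is hermitian, $\Lambda^2=\Lambda$. Therefore $B\bar B=0$ and $B=0$, which is the first assertion. The second follows from
\begin{equation*}
0=(\nabla_VB)\bar w=(\nabla_VQ)\bar w-2Q\bar w=(\nabla_VR)(V,\bar w)V\;.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circle}}
Let $\varphi\in\cP$. Differentiating \eqref{eqn:third} gives
\begin{equation*}
\nabla_{\bar V}W+W=-(\nabla^2_{\bar V,V}R)(V,\bar V)\;.
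\end{equation*}
Expand $Q\bar Q=B\bar B+2(W+W^*)+4\Lambda$ and substitute \eqref{eqn:fourth}. The result is
\begin{equation}\label{eqn:weights}
2(W+W^*)=Q\bar Q+(\nabla^2_{\bar V,V}R)(V,\bar V)-6\Lambda+2\Lambda^2\;.
\end{equation}
By \eqref{eqn:second} and \eqref{eqn:third}, the values of $Q$, $\Lambda$ and $W$ at $p$ depend only on the metric and on the vector $V(p)$. So \eqref{eqn:weights} is an identity satisfied by every vector in $Z$. If $V(p)$ is multiplied by $e^{\im\theta}$, the right side is unchanged and $W$ is multiplied by $e^{\im\theta}$. Hence $e^{\im\theta}W+e^{-\im\theta}W^*$ is independent of $\theta$, and $W=0$. This holds at every point and for every $\varphi\in\cP$.

By the Bianchi identities, the tensor
\begin{equation*}
P_0(v_1,v_2,v_3)=\bigl[\bar w\mapsto(\nabla_{v_1}R)(v_2,\bar w)v_3\bigr]
\end{equation*}
is symmetric in $v_1,v_2,v_3$. By Lemma~\ref{lem:W}, $P_0(V,V,V)=0$ for all $V\in Z$. Since $P_0$ determines $\nabla R$, it remains to prove the following claim.

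\emph{Let $P$ be a smooth symmetric $d$-linear form on $T^{1,0}X$ with values in a tensor bundle. If $P(V,\ldots,V)=0$ for all $V\in Z$, then $P=0$.}

The case $d=0$ holds because $Z$ meets every fiber. For $d\geq1$, take $V=\grad\varphi$ with $\varphi\in\cP$ and differentiate along $v$. By \eqref{eqn:A},
\begin{equation*}
(\nabla_vP)(V,\ldots,V)+d\cdot P(v,V,\ldots,V)=0\;.
\end{equation*}
For fixed $v\in T^{1,0}_pX$, this holds for all $V\in Z\cap T_p^{1,0}X$. The two terms have degrees $d$ and $d-1$ in $V$, so by circle invariance each of them vanishes. Regarding the first argument of $P$ as part of the coefficient bundle, we conclude by induction on $d$. \qed

\section{The normal bundle of a leaf and the convexity of potentials}\label{sec:leaf}

In this section $\varphi$ solves \eqref{eqn:main} with $\cC=1$. By \eqref{eqn:A} and \eqref{eqn:first}, the plane field spanned by $\RE V$ and $\IM V$ is integrable, and its \emph{leaves} are totally geodesic complex curves \cite[Theorem~2.1]{CLS25}.

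Let $\Sigma$ be a small disc in a leaf, or the universal covering of a leaf. Since $V$ is a unit tangent field of $\Sigma$, we have $\omega=\im\partial\varphi\wedge\bar\partial\varphi$ on $\Sigma$. Thus $y=e^{-\varphi}$ is a positive harmonic function on $\Sigma$ without critical points. Write $y=\IM\zeta$, where $\zeta$ is a locally biholomorphic map from $\Sigma$ to the upper half plane $\HP$. On $\Sigma$ we then have
\begin{equation}\label{eqn:leaf}
\varphi=-\log y\;,\qquad\abs{\partial_\zeta}^2=\frac1{4y^2}\;,\qquad V=-2\im\,y\,\partial_\zeta\;.
\end{equation}
The bundle $N=V^\perp\subset T^{1,0}X|_\Sigma$ is parallel along $\Sigma$, hence holomorphic. By \eqref{eqn:first} and the symmetry of $A$, we have $A\bar N\subset N$.

\subsection{A holomorphic frame of the normal bundle}
The leaves are those of the Monge-Amp\`ere foliation of $-e^{-\varphi}$. The next proposition adapts to our setting an idea from the curvature theory of such foliations, due to Bedford-Burns \cite{BB} and Burns \cite{Burns}.

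\begin{proposition}\label{prop:frame}
Let $p\in\Sigma$ and let $e_1,\ldots,e_{n-1}$ be a unitary basis of $N_p$. There are a holomorphic frame $a_1,\ldots,a_{n-1}$ of $N$ with $a_j(p)=y(p)^{-1/2}e_j$, and a positive definite real symmetric matrix $T$ of harmonic functions on $\Sigma$, such that
\begin{equation*}
y\ip{a_j,\bar a_k}=(T^{-1})_{jk}\;,\qquad V(T^{-1})_{jk}=y\ip{A\bar a_j,\bar a_k}\;.
\end{equation*}
\end{proposition}

\begin{proof}
Consider the real linear system
\begin{equation}\label{eqn:system}
\nabla_{\bar V}a=0\;,\qquad\nabla_Va=a+A\bar a
\end{equation}
for a section $a$ of $N$. Substituting \eqref{eqn:system} and \eqref{eqn:second}, we compute
\begin{align*}
\nabla_V\nabla_{\bar V}a-\nabla_{\bar V}\nabla_Va-\nabla_{V-\bar V}a
&=2A\bar a-A(\bar a+\bar Aa)-(a+A\bar a)\\
&=-a-\Lambda a=R(V,\bar V)a\;.
\end{align*}
This is the integrability condition of \eqref{eqn:system}. Since $\Sigma$ is simply connected, each initial value at $p$ determines a unique solution on $\Sigma$. Solutions are holomorphic sections by the first equation.

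For two solutions put $(a|b)=y\ip{a,\bar b}$. Since $Vy=-y$, we have
\begin{equation}\label{eqn:pairing}
V(a|b)=y\ip{A\bar a,\bar b}\;.
\end{equation}
The right side is symmetric in $a$ and $b$. So $V$ annihilates the real function $\IM(a|b)$, which is therefore constant.

Let $a_j$ and $b_j$ be the solutions with $a_j(p)=y(p)^{-1/2}e_j$ and $b_j(p)=\im\,a_j(p)$. Then
\begin{equation*}
\IM(a_j|a_k)=0\;,\qquad\IM(b_j|a_k)=\delta_{jk}\quad\text{on $\Sigma$.}
\end{equation*}
Thus the matrix $G_{jk}=(a_j|a_k)$ is real and symmetric. It is positive definite because the $a_j$ are $\RR$-linearly independent at every point. Hence the $a_j$ form a holomorphic frame of $N$, and $b_j=\sum_l\tau_{jl}a_l$ for a holomorphic matrix $\tau$. The second relation becomes $(\IM\tau)G=I$. So $T=\IM\tau=G^{-1}$ has harmonic entries, and the last assertion is \eqref{eqn:pairing}.
\end{proof}

\subsection{The complete case}
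\begin{proposition}\label{prop:convex}
Suppose that $X$ is complete and $\varphi$ is global. Then $\zeta$ identifies the universal covering of each leaf with $\HP$, and $\varphi$ is convex along every geodesic of $X$.
\end{proposition}

\begin{proof}
The leaves of a foliation of a complete manifold are complete. By \eqref{eqn:leaf}, $\zeta$ is a local isometry to $(\HP,-dd^c\log y)$. It is therefore a covering map, and hence bijective.

Given a unit vector $w\in N_p$, apply Proposition~\ref{prop:frame} with $e_1=w$. Since $T(p)=I$, we have $\ip{A\bar w,\bar w}=-VT_{11}$ at $p$. The function $T_{11}$ is positive and harmonic on all of $\HP$, so Harnack's inequality gives
\begin{equation*}
\abs{\ip{A\bar w,\bar w}}=2y\abs{\partial_\zeta T_{11}}(p)\leq T_{11}(p)=1\;.
\end{equation*}
Together with $A\bar V=-V$ and $A\bar N\subset N$, this shows that $\abs{\ip{A\bar v,\bar v}}\leq\abs v^2$ for every $v$. The Riemannian gradient of $\varphi$ is $V+\bar V$, so
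\begin{equation*}
\nabla^2\varphi(v+\bar v,v+\bar v)=2\abs v^2+2\RE\ip{A\bar v,\bar v}\geq0\;.\qedhere
\end{equation*}
\end{proof}

\section{Proofs of Theorems~\ref{thm:unique} and~\ref{thm:integer}}\label{sec:constant}

A function on a disc $U\subset\HP$ has \emph{finite rank} if it is a finite sum $\sum f_j\bar g_j$ with $f_j,g_j$ holomorphic on $U$. Such functions form an algebra which contains the harmonic functions. The following lemma is of a type that goes back to Calabi \cite{Calabi} and Umehara \cite{Umehara}. Compare also the integrality of isometric constants in Chan-Mok \cite{CM}.

\begin{lemma}\label{lem:rank}
If $s\in\RR$ and $y^s$ has finite rank on $U$, then $s$ is a nonnegative integer.
\end{lemma}

\begin{proof}
Polarizing $y^s=\sum f_j\bar g_j$ gives
\begin{equation*}
\Bigl(\frac{\zeta-\bar\eta}{2\im}\Bigr)^s=\sum_jf_j(\zeta)\overline{g_j(\eta)}\qquad(\zeta,\eta\in U)\;.
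\end{equation*}
Differentiate $m$ times in $\bar\eta$ at a fixed $\eta$. We find that $s(s-1)\cdots(s-m+1)(\zeta-\bar\eta)^{s-m}$ lies in the span of the $f_j$ for every $m$. The functions $(\zeta-\bar\eta)^{s-m}$ are linearly independent, so one of these coefficients is zero.
\end{proof}

\subsection{The uniqueness of the constant}
We prove Statement (1) of Theorem~\ref{thm:unique}. Let $\varphi$ and $\psi$ be solutions near $p$ with constants $1$ and $\cC'$. Near $p$ we can write $\psi=\varphi+h+\bar h$ with $h$ holomorphic. Let $\Sigma$ be a small disc around $p$ in the leaf of $\varphi$, with the frame of Proposition~\ref{prop:frame}.

Since $\partial\varphi$ vanishes on $N$, the functions $h_j=\partial\psi(a_j)=dh(a_j)$ are holomorphic on $\Sigma$. Also $\partial\psi(\partial_\zeta)=\im/(2y)+h_\zeta$. Computing the length of $\partial\psi$ in the frame $\partial_\zeta,a_1,\ldots,a_{n-1}$, we get
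\begin{equation*}
\cC'=\abs{\im+2yh_\zeta}^2+y\sum_{j,k}T_{jk}h_j\bar h_k\;,
\end{equation*}
that is,
\begin{equation*}
\frac{\cC'-1}{y}=4\IM h_\zeta+4y\abs{h_\zeta}^2+\sum_{j,k}T_{jk}h_j\bar h_k\;.
\end{equation*}
The right side has finite rank, and $1/y$ does not by Lemma~\ref{lem:rank}. Hence $\cC'=1$. \qed

\subsection{The analytic continuation}
We prove Statement (2) of Theorem~\ref{thm:unique}. Cover $X$ by coordinate balls $U$ with the following property: $\omega$ has a potential $\rho$ on $U$ whose polarization $\rho(z,\bar w)$ is holomorphic in $(z,\bar w)$ for $z,w\in U$, and the matrix $g_{\alpha\bar\beta}(z,\bar w)=\rho_{\alpha\bar\beta}(z,\bar w)$ is invertible there. All potentials of $\omega$ are real analytic. By the monodromy theorem, it suffices to extend a solution $\varphi$ from a ball $U'\subset U$ to $U$.

Write $\varphi=\rho+h+\bar h$ with $h$ holomorphic on $U'$. For $w\in U'$ define
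\begin{equation*}
V_w(z)=g^{\alpha\bar\beta}(z,\bar w)\bigl(\rho_{\bar\beta}(z,\bar w)+\overline{h_\beta(w)}\bigr)\partial_\alpha\;,\qquad
c_w(z)=\cC-V_w^\alpha(z)\rho_\alpha(z,\bar w)\;.
\end{equation*}
Both are holomorphic in $z$ on the whole of $U$. Polarizing \eqref{eqn:main} gives
\begin{equation}\label{eqn:linear}
dh(V_w)=c_w\quad\text{on $U'$, for every $w\in U'$.}
\end{equation}

Let $\mathcal D_z$ be the span of $\{V_w(z):w\in U'\}$, and let $d$ be its maximal dimension for $z\in U$. Choose $w_1,\ldots,w_d$ so that $V_{w_1},\ldots,V_{w_d}$ are independent outside a proper analytic subset $E\subset U$. On $U\setminus E$ they form a frame of $\mathcal D$. Hence there is a unique real analytic $(1,0)$-form $\vartheta$ on $U\setminus E$ with
\begin{equation*}
\vartheta(V_{w_j})=c_{w_j}\quad(1\leq j\leq d)\;,\qquad\vartheta=-\partial\rho\quad\text{on $\mathcal D^\perp$.}
\end{equation*}

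For $z\in U'$ we have $\grad\varphi(z)=V_z(z)\in\mathcal D_z$, so $\partial\varphi=\partial\rho+dh$ vanishes on $\mathcal D_z^\perp$. With \eqref{eqn:linear}, this shows that $\vartheta=dh$ on $U'\setminus E$. As $U\setminus E$ is connected, the identities
\begin{equation*}
d\vartheta=0\;,\qquad\abs{\partial\rho+\vartheta}_\omega^2=\cC
\end{equation*}
hold on all of $U\setminus E$. The first shows that $\vartheta$ is holomorphic, and the second that it is locally bounded near $E$. By the Riemann extension theorem, $\vartheta$ extends to a closed holomorphic form on $U$. A primitive of this form extends $h$ and gives the required solution. \qed

\subsection{The Einstein case}
We prove Theorem~\ref{thm:integer}. The product $\cK\cC$ is invariant under scaling, so we may assume $\cC=1$. On a small disc $\Sigma$ in a leaf, the holomorphic frame $\partial_\zeta,a_1,\ldots,a_{n-1}$ of $T^{1,0}X|_\Sigma$ has Gram determinant $(4y^{n+1}\det T)^{-1}$. Restricting the Einstein equation to $\Sigma$, we obtain
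\begin{equation*}
dd^c\log\bigl(y^{n+1}\det T\bigr)=\Ric(\omega)|_\Sigma=\cK\,dd^c\log y\;.
\end{equation*}
Thus $y^{\cK-n-1}=\abs f^2\det T$ for a holomorphic function $f$. The right side has finite rank, so $\cK-n-1$ is a nonnegative integer by Lemma~\ref{lem:rank}.

For the upper bound, the trace of the first identity in \eqref{eqn:second} gives $\tr\Lambda=\cK-n$. This is constant, so $\tr W\equiv0$ by \eqref{eqn:third}. The trace of \eqref{eqn:fourth} then gives $\tr\Lambda^2\leq\tr\Lambda$. Hence
\begin{equation*}
(\tr\Lambda)^2\leq n\tr\Lambda^2\leq n\tr\Lambda\;,
\end{equation*}
and $\cK=n+\tr\Lambda\leq2n$. \qed

\subsection{Siegel domains}
We prove Corollary~\ref{cor:Siegel}. The domain $D$ is biholomorphic to a bounded pseudoconvex domain. So its complete K\"ahler-Einstein metric exists \cite{CY,MY} and is invariant under automorphisms \cite{Yau}. Let $\varphi$ be the logarithm of the Bergman kernel on the diagonal in the first case, and $\varphi=\log\det(g_{\alpha\bar\beta})$ in the second. In both cases $\varphi$ is a potential, and $\varphi\circ\gamma=\varphi-\log\abs{\det\gamma'}^2$ for every automorphism $\gamma$.

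Apply this to the automorphisms
\begin{equation*}
(z,w)\mapsto\bigl(z+a+2\im H(w,b)+\im H(b,b),\,w+b\bigr)\;,\qquad(z,w)\mapsto(tz,\sqrt t\,w)\;,
\end{equation*}
where $a\in\RR^k$, $b\in\CC^{n-k}$ and $t>0$. We find that $\varphi=f(\IM z-H(w,w))$ for a function $f$ on $\mathfrak C$ with
\begin{equation*}
f(tu)=f(u)-(n+k)\log t\;.
\end{equation*}
The first family preserves $\varphi$ and moves every point to some $(\im u,0)$. At such a point the derivatives $\varphi_w$ and $\varphi_{z\bar w}$ vanish, while $\varphi_{z^j}=f_j/(2\im)$ and $\varphi_{z^j\bar z^l}=f_{jl}/4$. Euler's relations $f_ju^j=-(n+k)$ and $f_{jl}u^l=-f_j$ give
\begin{equation*}
\abs{\partial\varphi}_\omega^2=f^{jl}f_jf_l=n+k\;,
\end{equation*}
where $(f^{jl})$ is the inverse of $(f_{jl})$. By Theorem~\ref{thm:unique}, every local solution has this constant.

The primitive $d^c\varphi$ has squared length $(n+k)/2$. For the lower bound we restrict to a disc, as in \cite{CLS25,CL}. Fix $u\in\mathfrak C$. The map $\zeta\mapsto(\zeta u,0)$ pulls $\omega$ back to $-(n+k)dd^c\log y$, which is the complete metric of curvature $-2/(n+k)$ on $\HP$. If $d\eta=\omega$, then by Stokes' theorem the area of a geodesic disc in $\HP$ is at most $\norm\eta_{L^\infty}$ times its perimeter. The ratio of area to perimeter tends to $\sqrt{(n+k)/2}$ as the radius tends to infinity. \qed

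\begin{remark}
By Proposition~\ref{prop:convex}, the last argument applies to a leaf of any global solution on any complete K\"ahler manifold. Thus the K\"ahler hyperbolicity modulus $\inf\{\norm\eta_{L^\infty}^2:d\eta=\omega\}$ of \cite{CL} equals $\cC/2$ whenever such a solution exists.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:classification}}\label{sec:proof}

\subsection{Recurrence and the rotation of gradients}
The next proposition supplies the hypothesis of Theorem~\ref{thm:circle}. Its use of recurrence is modeled on the duality condition for manifolds of nonpositive curvature \cite{CE}, with Proposition~\ref{prop:convex} in place of a curvature assumption. The passage to the limit is the potential rescaling of Lee \cite{Lee}.

\begin{proposition}\label{prop:rotation}
Let $X$ and $\Gamma$ be as in Theorem~\ref{thm:main}, and let $\cP$ be the set of global solutions of \eqref{eqn:main} with $\cC=1$. For any $\varphi\in\cP$, $p\in X$ and $\theta\in\RR$, there is $\psi\in\cP$ with
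\begin{equation*}
\grad\psi(p)=e^{\im\theta}\grad\varphi(p)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $S$ be the bundle of unit $(1,0)$-vectors of $X$. For $v\in S$, let $c_v$ be the geodesic with initial velocity $v+\bar v$, and let $\Phi_t$ be the corresponding geodesic flow on $S$. For $\psi\in\cP$ define
\begin{equation*}
F_\psi(v)=\RE\partial\psi(v)\in[-1,1]\;.
\end{equation*}
Then $F_\psi(v)=-1$ exactly when $\grad\psi=-v$ at the base point of $v$. Moreover $F_\psi(\Phi_tv)=\frac12(\psi\circ c_v)'(t)$ is nondecreasing in $t$ by Proposition~\ref{prop:convex}.

We may assume $e^{\im\theta}\neq-1$, since that case follows by applying the case $\theta=\pi/2$ twice. Put $V=\grad\varphi$ and $v=-e^{\im\theta}V(p)$, so that $v\neq V(p)$. The geodesic $c_v$ lies in the leaf of $\varphi$ through $p$, and lifts to a geodesic of $\HP$. There $V+\bar V=-2y\partial_y$ points vertically downward. Since $v\neq V(p)$, the lift is an upward vertical line or a semicircle. In either case its velocity tends to the upward direction as $t\to-\infty$. Therefore
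\begin{equation*}
\lim_{t\to\infty}F_\varphi(\Phi_{-t}v)=-1\;.
\end{equation*}

Let $j\geq1$. Choose $t_j>0$ and an open neighborhood $O_j\subset S$ of $v$, of diameter less than $1/j$, such that $F_\varphi\circ\Phi_{-t_j}<-1+1/j$ on $O_j$. By monotonicity,
\begin{equation}\label{eqn:all time}
F_\varphi(\Phi_{-t}w)<-1+1/j\quad\text{for all $w\in O_j$ and all $t\geq t_j$.}
\end{equation}
The Liouville measure on $\Gamma\backslash S$ is finite, flow invariant and positive on open sets. By the Poincar\'e recurrence theorem, there are $w_j\in O_j$, $s_j\geq t_j$ and $\gamma_j\in\Gamma$ such that
\begin{equation*}
v_j=(\gamma_j)_*\Phi_{-s_j}w_j\in O_j\;.
\end{equation*}
The function $\psi_j=\varphi\circ\gamma_j^{-1}-\varphi(\gamma_j^{-1}p)$ belongs to $\cP$, and \eqref{eqn:all time} gives
\begin{equation*}
F_{\psi_j}(v_j)=F_\varphi(\Phi_{-s_j}w_j)<-1+1/j\;.
\end{equation*}

The $\psi_j$ vanish at $p$ and are uniformly Lipschitz, and the differences $\psi_j-\varphi$ are pluriharmonic. So a subsequence converges smoothly on compact sets to some $\psi\in\cP$. Since $v_j\to v$, we have $F_\psi(v)=-1$. This means that $\grad\psi(p)=-v=e^{\im\theta}V(p)$.
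\end{proof}

\subsection{The characterization}
We prove Theorem~\ref{thm:main}. Assume (1) and normalize $\cC=1$. Proposition~\ref{prop:rotation} and Theorem~\ref{thm:circle} give $\nabla R=0$. Being complete and simply connected, $X$ is a hermitian symmetric space. It is thus the product of a flat factor, a factor of compact type and a factor of noncompact type. If $v$ is tangent to one of the first two factors, then $\ip{R(V,\bar V)v,\bar v}\geq0$, because these factors have nonnegative bisectional curvature. But $R(V,\bar V)=-I-\Lambda$ is negative definite. So only the noncompact factor is present, which proves (2).

Conversely, assume (2). Then $X$ is a product of irreducible bounded symmetric domains, each with a multiple of its Bergman metric. Each factor has a global solution by Corollary~\ref{cor:Siegel}, and their sum is a solution on $X$.

If $\omega$ is real analytic, (1) and (3) are equivalent by Theorem~\ref{thm:unique}. \qed

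\subsection{The potentials of a bounded symmetric domain}
We prove Theorem~\ref{thm:classification}, using the following standard facts \cite{Loos}. Identify $T_0^{1,0}\Omega$ with $\CC^n$.
\begin{enumerate}
\item[(a)] The Jordan triple product of $\Omega$ is $\{u\bar vw\}=-R(u,\bar v)w$ at $0$. The Shilov boundary is the set of maximal tripotents, that is, of vectors $e$ such that $R(e,\bar e)e=-2e$ and $R(e,\bar e)$ is invertible. The isotropy group at $0$ acts transitively on it.
\item[(b)] $K_\Omega(z,w)$ extends without zeros to $\Omega\times\overline\Omega$, and
\begin{equation*}
\log K_\Omega(z,w)=\log K_\Omega(0,0)+\ip{z,\bar w}+O(\abs z^2)\;,
\end{equation*}
where $\ip{\cdot,\cdot}$ is the Bergman metric at $0$.
\item[(c)] Automorphisms of $\Omega$ extend biholomorphically to a neighborhood of $\overline\Omega$ and preserve the Shilov boundary.
\end{enumerate}

By (b), $\varphi_\xi$ is a potential with $\grad\varphi_\xi(0)=-\xi$. By (c) and the transformation rule of the Bergman kernel, $\varphi_{\gamma\xi}\circ\gamma-\varphi_\xi$ is constant for every automorphism $\gamma$. If $\gamma z=0$, it follows that $\abs{\partial\varphi_\xi}_\omega(z)=\abs{\gamma\xi}$. This is independent of $\gamma$ by (a). Thus $\varphi_\xi$ has constant gradient length.

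Conversely, let $\varphi$ be a local solution. By Theorem~\ref{thm:unique} it extends to $\Omega$. Let $V$ be its gradient. From \eqref{eqn:first} and \eqref{eqn:second}, $R(V,\bar V)V=-2V$ and $R(V,\bar V)$ is invertible. So $\xi=-V(0)$ lies in the Shilov boundary by (a).

Since $\nabla R=0$, we have $W\equiv0$ by \eqref{eqn:third}. Lemma~\ref{lem:W} and \eqref{eqn:A} then give
\begin{equation*}
\nabla_{v+\bar v}V=v+\tfrac12R(V,\bar v)V\quad\text{for all $v$.}
\end{equation*}
Along any curve this is an ordinary differential equation for $V$. The field $\grad\varphi_\xi$ satisfies the same equation and has the same value at $0$. Hence $V=\grad\varphi_\xi$, and $\varphi-\varphi_\xi$ is constant. \qed

\end{document}
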